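\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbf{T}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Sets}{\mathbf{Sets}}
\newcommand{\Spaces}{\mathbf{Spaces}}
\newcommand{\alg}{\mathbf{Alg}_{\T}}
\newcommand{\st}{\Spaces^{\T}}
\newcommand{\lst}{\mathbf{L}\Spaces^{\T}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}

\title{Rigidification of homotopy algebras by fiberwise resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

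Operations on a space which obey their laws only up to coherent homotopy
can often be made to obey them exactly, at the price of changing the space
within its weak homotopy type. In this way loop spaces become simplicial
groups, and $A_\infty$-spaces become simplicial monoids.
Badzioch~\cite{Ba} proved a general theorem of this kind for structures
given by finitary operations and equations. The purpose of this paper is
to give an elementary proof of his theorem. We begin with the terminology
needed to state it.

\begin{definition}
An \emph{algebraic theory} is a category $\T$ with objects
$T_0,T_1,\dots$, in which each $T_n$ comes with $n$ projections
$T_n\to T_1$ making it the $n$th power of $T_1$. (So $T_0$ is terminal.)
A \emph{diagram} is a functor $X\colon\T\to\Spaces$, and a \emph{weak
equivalence} of diagrams is an objectwise weak equivalence. The
projections induce maps
\[
X(T_n)\longrightarrow X(T_1)^n,\qquad n\ge 0 .
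\]
If all of these are isomorphisms, $X$ is a \emph{strict $\T$-algebra}. If
all of them are weak equivalences, $X$ is a \emph{homotopy $\T$-algebra}.
\end{definition}

We write $\st$ for the category of diagrams and $\alg$ for its full
subcategory of strict algebras. The following is \cite[Theorem 1.3]{Ba},
with the weak equivalence spelled out.

\begin{theorem}\label{MAIN}
For every algebraic theory $\T$ and every homotopy $\T$-algebra $X$ there
are weak equivalences of diagrams
\[
X\longleftarrow QX\longrightarrow LX,
\]
natural in $X$, where $LX$ is a strict $\T$-algebra.
\end{theorem}

We also prove the strong form of the result \cite[Theorem 6.4]{Ba}, which
says that the model categories of strict and of homotopy algebras are
Quillen equivalent (\ref{NEWMAIN}).

The idea is to make use of the contractible space $X(T_0)$. After $X$ is
replaced by its bar construction $QX$, the space $E=X(T_1)$ is already a
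strict algebra \emph{fiberwise} over $B=X(T_0)$, and $X(T_n)$ is the fiber
power $E\times_B\dots\times_BE$. To say that $X$ is a homotopy algebra is
then to say that the fiber powers of $E$ are equivalent to its ordinary
powers. The free algebra functor has a resolution by powers. Therefore the
fiberwise free algebra on $E$ is equivalent to the ordinary free algebra
on $E$, which is strict. It only remains to apply this to each term of the
fiberwise free resolution of $X$.

\begin{note}
The assumption made in \cite{Ba} that $T_0$ is also initial is not needed.
The proof applies to simplicial and to multi-sorted theories as well; the
details are in (\ref{GENERAL}).
\end{note}

\medskip\noindent\emph{Relationship to previous results.}
Badzioch shows that the universal map from a cofibrant diagram to a strict
algebra is an equivalence in a Bousfield localization of $\st$. He does so
for five successive classes of diagrams, testing the map on function
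complexes with the help of the projective, injective and Reedy model
structures. An objectwise equivalence is recovered at the end from the
theory of localizations. The extensions by Bergner~\cite{Be} to
multi-sorted theories and by Rosick\'y~\cite{Ro2} to enriched theories also
proceed through local equivalences. Lurie's treatment
\cite[\S\S5.5.8--5.5.9]{Lu} rests on $\infty$-categories and sifted
homotopy colimits. Here the objectwise equivalence is proved directly.
The proof of Theorem~\ref{MAIN} involves no model structure, function
complex or localization, and its only homotopical input is the three facts
about simplicial sets listed in (\ref{NOTATION}). The Quillen equivalence
is then a formal consequence.

Several ingredients are borrowed. The objects $QX$ and $LX$ occur in
Badzioch's proof. The method of rectifying a structure by a termwise
comparison of two bar constructions is due to May~\cite{Ma}, and was
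applied by May and Thomason~\cite{MT} to functors on a category of
operators which preserve products up to homotopy. Their argument is the
closest in form to ours. The presentation of a finitary functor by powers
is standard (see \cite[\S3]{Re}), and Proposition~\ref{KEY} is akin to the
fact that homotopy sifted colimits commute with finite products
\cite[\S4]{Ro1}. What we have not found in the literature is the step which
makes May's method work for an arbitrary theory, namely taking the
resolution fiberwise over $X(T_0)$.

\medskip\noindent\emph{Organization of the paper.}
Sections 2 and 3 collect standard material on free algebras and on the bar
construction. Section 4 compares fiberwise constructions with ordinary
ones. Section 5 describes the model categories which appear in the strong
form of the theorem; it is not needed for Theorem~\ref{MAIN}. Both forms
are proved in Section 6.

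\begin{notation}\label{NOTATION}
(i) A space is a simplicial set, and a set is regarded as a discrete
space. The symbol $\coprod$ always means (objectwise) disjoint union. For a
diagram $X$ we write $X_k\colon\T\to\Sets$ for its functor of
$k$-simplices.

(ii) A simplicial space $Y_\bullet$ has two indices: the index $q$ of the
space $Y_q$, and the dimension $k$ of simplices in that space. Its diagonal
is denoted by $|Y_\bullet|$. For simplicial diagrams the diagonal is taken
objectwise.

(iii) An \emph{extra degeneracy} for an augmented simplicial object
$Y_\bullet\to Y_{-1}$ is a sequence of maps $h\colon Y_q\to Y_{q+1}$,
$q\ge-1$, such that on $Y_q$
\[
d_{q+1}h=\mathrm{id},\quad s_{q+1}h=hh,\quad
d_ih=hd_i,\quad s_ih=hs_i\quad(0\le i\le q).
\]
Here $d_0\colon Y_0\to Y_{-1}$ is the augmentation. Extra degeneracies are
preserved by every functor.

(iv) We use the following classical facts.
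\begin{itemize}
\item[(H1)] A map of simplicial spaces which is a weak equivalence for each
fixed $q$, or for each fixed $k$, induces a weak equivalence of diagonals
\cite[IV.1.7]{GJ}.
\item[(H2)] If an augmented simplicial set has an extra degeneracy, then
its augmentation is a weak equivalence \cite[\S4.5]{Ri}.
\item[(H3)] Weak equivalences of spaces are closed under disjoint unions,
finite products and filtered colimits.
\end{itemize}
By (H3), a diagram weakly equivalent to a homotopy $\T$-algebra is itself a
homotopy $\T$-algebra.
\end{notation}

\section{Algebraic theories}

A \emph{discrete algebra} is a functor $\T\to\Sets$ which preserves finite
products. Thus a diagram $X$ is a strict algebra exactly when each $X_k$ is
a discrete algebra. We recall from \cite[Ch.~3]{Bo} that the category of
discrete algebras is cocomplete, that its filtered colimits are formed
objectwise, and that the underlying set functor $UA=A(T_1)$ has a left
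adjoint $F$. An algebra isomorphic to some $F(S)$ is called \emph{free}. By
Yoneda's lemma
\[
F_n:=\Hom_\T(T_n,-)
\]
is the free algebra on the set $\underline n=\{1,\dots,n\}$.

\begin{proposition}\label{K}
Every functor $Z\colon\T\to\Sets$ has a universal map
$\eta\colon Z\to KZ$ to a discrete algebra. For a disjoint union of free
algebras it is the map
\[
\coprod_{b}F(S_b)\longrightarrow F\Bigl(\coprod_{b}S_b\Bigr)
\]
induced by the inclusions of the sets $S_b$ in their disjoint union.
\end{proposition}

\begin{proof}
Write $Z$ as a colimit of corepresentable functors $F_n$, and let $KZ$ be
the colimit of the same system in the category of discrete algebras. Then
$\Hom(KZ,A)\cong\Hom(Z,A)$ for every discrete algebra $A$. As for the
second statement, a map from either side to $A$ is the same as a collection
of functions $S_b\to UA$.
\end{proof}

Applying $K$ in each dimension gives a left adjoint $K\colon\st\to\alg$ to
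the inclusion $J\colon\alg\to\st$. We denote its unit again by
$\eta\colon X\to KX$.

\section{Simplicial resolutions}

Let $\CC$ be a small category and $Z\colon\CC\to\Sets$ a functor. The
\emph{bar construction} on $Z$ is the augmented simplicial object
$R_\bullet Z\to Z$ with
\[
R_qZ=\coprod_{c_0\to\dots\to c_q}Z(c_0)\times\Hom_\CC(c_q,-).
\]
An element of $R_qZ(c)$ is a string $c_0\to\dots\to c_q\to c$ together with
an element $z\in Z(c_0)$. The degeneracy $s_i$ repeats $c_i$. The face
$d_i$ omits $c_i$, and for $i=0$ it pushes $z$ forward. Appending the
identity of $c$ to each string is an extra degeneracy, so by (H2)
\begin{equation}\tag{$*$}\label{BAR}
R_\bullet Z(c)\longrightarrow Z(c)\quad
\text{is a weak equivalence for all }c\in\CC .
\end{equation}
We need this for two categories $\CC$.

\begin{proposition}\label{Q}
For every diagram $X$ there is a natural weak equivalence $QX\to X$ such
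that each $(QX)_k$ is a disjoint union of free algebras.
\end{proposition}

\begin{proof}
Take $\CC=\T$, apply $R_\bullet$ to each $X_k$, and put
$QX=|R_\bullet X|$. The map $QX\to X$ is a weak equivalence by \eqref{BAR}
and (H1), and $(QX)_k=R_k(X_k)$ is a disjoint union of algebras $F_n$.
\end{proof}

A functor $\Sets\to\Sets$ is \emph{finitary} if it preserves filtered
colimits. The basic examples are the \emph{power functors}
$S\mapsto S^n$, $n\ge0$.

\begin{proposition}\label{POWERS}
For every finitary functor $\Phi$ there is an augmented simplicial object
$\Phi_\bullet\to\Phi$ in functors $\Sets\to\Sets$ such that
\begin{itemize}
\item[(i)] each $\Phi_q$ is a disjoint union of power functors;
\item[(ii)] $\Phi_\bullet(S)\to\Phi(S)$ is a weak equivalence for every
set $S$.
\end{itemize}
\end{proposition}

\begin{proof}
Take for $\CC$ the category of the sets $\underline n$, $n\ge0$, and all
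functions between them. The formula for the bar construction on the
restriction of $\Phi$ to $\CC$ makes sense for an arbitrary set $S$:
\[
\Phi_q(S)=\coprod_{\underline{n_0}\to\dots\to\underline{n_q}}
\Phi(\underline{n_0})\times S^{n_q}.
\]
Then (i) is clear, and (ii) holds for finite $S$ by \eqref{BAR}. Any set is
the filtered colimit of its finite subsets, and both $\Phi_q$ and $\Phi$
preserve this colimit. Hence (ii) follows from (H3).
\end{proof}

\section{Fiberwise constructions}

\begin{definition}
Let $E\to B$ be a map of sets with fibers $E^b$, $b\in B$. For a functor
$\Phi\colon\Sets\to\Sets$ put
\[
\Phi(E/B):=\coprod_{b\in B}\Phi(E^b).
\]
The inclusions $E^b\to E$ induce a map
\[
\iota\colon\Phi(E/B)\longrightarrow\Phi(E).
\]
All of this is natural in $\Phi$, and natural with respect to commutative
squares from $E\to B$ to $E'\to B'$. We may therefore apply it in each
dimension to a map of spaces $E\to B$, and we keep the same notation in
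that case.
\end{definition}

For the $n$th power functor, $\Phi(E/B)$ is the fiber power
$E^n_B=E\times_B\dots\times_BE$, and $\iota$ is the canonical map
$E^n_B\to E^n$. For $n=0$ this is the map $B\to *$. These cases control all
the others.

\begin{proposition}\label{KEY}
Let $E\to B$ be a map of spaces such that $E^n_B\to E^n$ is a weak
equivalence for all $n\ge0$. Then $\iota\colon\Phi(E/B)\to\Phi(E)$ is a
weak equivalence for every finitary functor $\Phi$.
\end{proposition}

\begin{proof}
The resolution (\ref{POWERS}) gives a commutative square
\[
\begin{CD}
|\Phi_\bullet(E/B)| @>>> |\Phi_\bullet(E)|\\
@VVV @VVV\\
\Phi(E/B) @>{\iota}>> \Phi(E).
\end{CD}
\]
For fixed $q$ the top map is a disjoint union of maps $E^n_B\to E^n$. For
fixed $k$ each vertical map is a disjoint union of maps
$\Phi_\bullet(S)\to\Phi(S)$: on the left $S$ runs over the fibers of
$E_k\to B_k$, and on the right $S=E_k$. By (H3) and (H1) these three maps
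are weak equivalences. Hence so is $\iota$.
\end{proof}

Call a functor $Z\colon\T\to\Sets$ a \emph{family} if it is a disjoint
union of discrete algebras. A discrete algebra has exactly one element at
$T_0$, so the decomposition is canonical:
\[
Z=\coprod_{b\in Z(T_0)}Z^b,
\]
where $Z^b(T_n)$ is the fiber of $Z(T_n)\to Z(T_0)$ over $b$. A natural
transformation $f\colon Z\to W$ between families therefore consists of a
function $f\colon Z(T_0)\to W(T_0)$ and homomorphisms $Z^b\to W^{f(b)}$. It
follows that the cotriple $FU$ on discrete algebras, applied to each
summand, defines a cotriple on the category of families:
\[
GZ:=\coprod_{b\in Z(T_0)}FU(Z^b).
\]

\begin{definition}
A diagram $X$ is \emph{fiberwise strict} if each $X_k$ is a family. It is
\emph{fiberwise free} if each $X_k$ is a disjoint union of free algebras.
For a fiberwise strict diagram $X$ we define $GX$ by $(GX)_k=G(X_k)$.
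\end{definition}

\begin{corollary}\label{G}
If $X$ is a fiberwise strict homotopy $\T$-algebra, then
$\eta\colon GX\to KGX$ is a weak equivalence. In particular $GX$ is again a
fiberwise strict homotopy $\T$-algebra.
\end{corollary}

\begin{proof}
Put $E=X(T_1)$ and $B=X(T_0)$. Since $X$ is fiberwise strict, the
projections identify $X(T_n)$ with $E^n_B$. Since $X$ is a homotopy
algebra, $E\to B$ satisfies the hypothesis of (\ref{KEY}). Fix $m\ge0$ and
take the finitary functor $\Phi(S)=F(S)(T_m)$. By definition
$GX(T_m)=\Phi(E/B)$. By (\ref{K}) we have $KGX(T_m)=\Phi(E)$, and the value
of $\eta$ at $T_m$ is $\iota$. So $\eta$ is a weak equivalence. The last
statement follows because $KGX$ is a strict algebra.
\end{proof}

\section{Model categories for strict and homotopy $\T$-algebras}

The model categories of \cite[\S5]{Ba} are instances of general
constructions. We list the properties that we use.

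\begin{itemize}
\item[(M1)] The category $\alg$ is a model category with objectwise weak
equivalences and fibrations \cite[II.4]{Qu}.

\item[(M2)] The category $\st$ is a simplicial model category with
objectwise weak equivalences and fibrations, and with generating
cofibrations $F_n\times\partial\Delta[m]\to F_n\times\Delta[m]$
\cite[11.6.1, 11.7.3]{Hi}. In particular every diagram receives an acyclic
fibration from a cell complex built from these maps.

\item[(M3)] Let $p_n\colon\coprod_nF_1\to F_n$, $n\ge0$, be the maps
induced by the projections. The left Bousfield localization $\lst$ of $\st$
at these maps exists \cite[4.1.1]{Hi}. It has the same cofibrations as
$\st$, and its weak equivalences, called \emph{local equivalences}, include
the objectwise ones. Its fibrant objects are the objectwise fibrant $X$ for
which all maps $\Map(p_n,X)$ are weak equivalences.

\item[(M4)] A local equivalence between fibrant objects of $\lst$ is an
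objectwise weak equivalence \cite[3.2.13]{Hi}.

\item[(M5)] A left Quillen functor on $\st$ which takes each $p_n$ (a map
between cofibrant objects) to a weak equivalence is a left Quillen functor
on $\lst$ \cite[3.3.18]{Hi}.
\end{itemize}

Since $\Map(p_n,X)$ is the map $X(T_n)\to X(T_1)^n$, the fibrant objects of
$\lst$ are the objectwise fibrant homotopy $\T$-algebras. Notice also that
attaching a cell in (M2) has the effect, in each dimension, of adding
disjoint copies of $F_n$. Thus cell complexes are fiberwise free.

\begin{proposition}
The adjunction $K\colon\lst\rightleftarrows\alg\colon J$ is a Quillen pair.
\end{proposition}

\begin{proof}
The functor $J$ preserves objectwise fibrations and weak equivalences, so
$K$ is a left Quillen functor on $\st$. By (\ref{K}) each $K(p_n)$ is an
isomorphism, and (M5) applies.
\end{proof}

\section{Strict and homotopy $\T$-algebras}

Here is the strong form of Badzioch's theorem.

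\begin{theorem}\label{NEWMAIN}
The pair $K\colon\lst\rightleftarrows\alg\colon J$ is a Quillen
equivalence.
\end{theorem}

Both forms come from a single statement.

\begin{lemma}\label{UNIT}
If $X$ is a fiberwise free homotopy $\T$-algebra, then
$\eta\colon X\to KX$ is an objectwise weak equivalence.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{MAIN} from the lemma]
By (\ref{Q}) the map $QX\to X$ is a weak equivalence, and $QX$ is a
fiberwise free homotopy algebra. Put $LX=KQX$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{NEWMAIN} from the lemma]
A Quillen pair is a Quillen equivalence if the unit and the counit of its
derived adjunction are isomorphisms \cite[1.3.13]{Ho}. Taking a fibrant
replacement and then using (M2), we see that every object of the homotopy
category of $\lst$ is isomorphic to a cell complex $X$ which is a homotopy
algebra. The derived unit at $X$ is the composite of $\eta\colon X\to KX$
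with a fibrant replacement of $KX$ in $\alg$. By the lemma it is an
isomorphism. The triangle identity now shows that the right derived functor
of $J$ takes the derived counit to an isomorphism. By (M4) this functor
reflects isomorphisms, so the derived counit is an isomorphism too.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{UNIT}]
Let $G_\bullet X\to X$ be the resolution of $X$ associated to the cotriple
$G$. Thus $G_qX=G^{q+1}X$, with $d_i=G^i\varepsilon G^{q-i}$ and
$s_i=G^i\delta G^{q-i}$, where $\varepsilon$ and $\delta$ are the counit
and the comultiplication of $G$. Applying $K$ to each term we get a
commutative square of diagrams
\[
\begin{CD}
|G_\bullet X| @>>> |KG_\bullet X|\\
@VVV @VVV\\
X @>{\eta}>> KX .
\end{CD}
\]
It is enough to show that the other three maps are weak equivalences.

\smallskip
1) \emph{The top map.} By (\ref{G}) and induction, each $G^qX$ is a
fiberwise strict homotopy algebra, and
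$\eta\colon G^{q+1}X\to KG^{q+1}X$ is a weak equivalence for every
$q\ge0$. Now apply (H1).

\smallskip
2) \emph{The vertical maps.} Fix $k$ and write $X_k=\coprod_bF(S_b)$. Then
\[
G_qX_k=\coprod_b\,(FU)^{q+1}F(S_b),\qquad q\ge-1,
\]
where $G_{-1}X_k=X_k$. Let $u_b\colon S_b\to UF(S_b)$ be the unit of the
adjunction $(F,U)$. The maps
\[
h=\coprod_b\,(FU)^{q+1}F(u_b)\colon\ G_qX_k\longrightarrow G_{q+1}X_k
\]
form an extra degeneracy for $G_\bullet X_k\to X_k$ in the category of
functors $\T\to\Sets$. Indeed, $d_{q+1}h=\mathrm{id}$ is a triangle
identity, and the remaining equations hold by naturality. Consequently $Kh$
is an extra degeneracy for $KG_\bullet X_k\to KX_k$. By (H2), both
augmentations are weak equivalences at every object $T_m$. This holds for
each $k$, so (H1) applies once more.
\end{proof}

\begin{remark}
The bases $S_b$ in step 2 are chosen for one $k$ at a time, and need not be
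compatible with the simplicial operators of $X$. The algebra $LX$ involves
no choices: by (\ref{K}), its algebra of $k$-simplices is free on the set
\[
\coprod_{T_{n_0}\to\dots\to T_{n_k}}X(T_{n_0})_k\times\underline{n_k}.
\]
\end{remark}

\begin{note}\label{GENERAL}
(i) \emph{Simplicial theories.} Suppose that $\T$ is a simplicial category
in which the projections induce isomorphisms of spaces
$\Hom_\T(T_m,T_n)\cong\Hom_\T(T_m,T_1)^n$, and that diagrams are simplicial
functors. The $k$-simplices of the morphism spaces form an ordinary theory
$\T^{(k)}$, and $X_k$ is a functor on $\T^{(k)}$. In dimension $k$ we form
$R_\bullet$, $F$, $K$ and $G$ with respect to $\T^{(k)}$. These
constructions are compatible with simplicial operators. For $R_\bullet$
this is seen from the formula. For the others it follows from the universal
properties, since restriction along an operator $\T^{(k)}\to\T^{(l)}$
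preserves discrete algebras and their underlying sets. Every argument made
above for a fixed $k$ is unchanged.

The one new point is that the functor $\Phi(S)=F(S)(T_m)$ in (\ref{G}) now
takes values in spaces. For such a functor, define the $k$-simplices of
$\Phi(E/B)$ and $\Phi(E)$ by applying $S\mapsto\Phi(S)_k$ to $E_k\to B_k$.
The proof of (\ref{KEY}) still works. For fixed $k$ one uses (\ref{POWERS})
for the finitary functor $S\mapsto\Phi(S)_k$. For fixed $q$ the top map is
a disjoint union of maps
\[
\Phi(\underline{n_0})\times E_B^{n_q}\longrightarrow
\Phi(\underline{n_0})\times E^{n_q},
\]
which are weak equivalences by (H3). Finally, (M1) is supplied in this
setting by \cite[\S7]{Re}, and (M2) and (M3) by
\cite[A.3.3.2, A.3.7.3]{Lu}. Hence Theorems~\ref{MAIN} and~\ref{NEWMAIN}
hold for simplicial theories.

(ii) \emph{Multi-sorted theories.} If $\T$ has a set $I$ of sorts, let $U$
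take values in $I$-graded sets, and let $F$ and $\Phi$ be defined on
$I$-graded sets. The sets $\underline n$ become the graded sets with
finitely many elements in total, and $S^n$ means $\Hom(\underline n,S)$.
The base $B$ is still the value of $X$ at the terminal object, while $E$ is
the graded space over $B$ formed by the values of $X$ at the sorts. With
this reading all proofs are the same, and they give the theorem of
Bergner~\cite{Be}.
\end{note}

\end{document}
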